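\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\comp}{comp}
\newcommand{\qbinom}[2]{\left[\genfrac{}{}{0pt}{}{#1}{#2}\right]_{q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Supersaturation in Posets Via Stopped Random Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noel, Scott and Sudakov proved a lower bound of order $n^kt$ on the number of comparable pairs in a subset of $\{0,1,2\}^n$ that has $t$ more elements than the $k$ middle levels. We give a short, self-contained proof of their theorem, with a larger coefficient. It uses a random chain which grows outwards from the middle level and is allowed to stop early. The steps of the chain are read off from the degrees in the Hasse diagram, and it contains every element of the poset with the same probability. No normalised flow, chain partition or matching theorem is needed. The same lemma gives their theorems for the boolean lattice and for the subspaces of $\mathbb{F}_q^n$, without the assumption that $n$ is large.
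\end{abstract}

\section{Introduction}

An extremal theorem says how large a structure can be while avoiding some configuration. A supersaturation theorem says how many copies of the configuration are forced beyond that size. In a poset, the most basic configuration is a comparable pair. For the boolean lattice $\mathcal{P}(n)$, the extremal question was answered by Sperner~\cite{Sperner} and the supersaturation question by Kleitman~\cite{Kleitman}.

Noel, Scott and Sudakov~\cite{NSS} took up the second question for other posets, and used their bounds to count antichains and to study antichains in random subsets. Their hardest case, and our main subject, is $\{0,1,2\}^n$ with the coordinatewise order. We write $\comp(S)$ for the number of pairs $x<y$ in a set $S$, and $a^+$ for $\max\{a,0\}$.

\begin{defn}
The $i$th \emph{level} $L_i$ of $\{0,1,2\}^n$ consists of the vectors with coordinate sum $i$. Its size is $\ell_i(n)$, and the total size of the $k$ middle levels is
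\[\Sigma_k(n):=\sum_{i=n-\lfloor (k-1)/2\rfloor}^{n+\lceil (k-1)/2\rceil}\ell_i(n).\]
\end{defn}

\begin{thm}[{Noel, Scott and Sudakov~\cite[Theorem~1.4]{NSS}}]
\label{main}
For each $k\geq1$ there is $n_0(k)$ with the following property. Whenever $n\geq n_0(k)$, $t\geq0$ and $S\subseteq\{0,1,2\}^n$ satisfies $|S|\geq\Sigma_k(n)+t$, we have
\[\comp(S)\geq\left(\frac{\ell_{3k-1}(n)}{\ell_{2k-1}(n)}-1\right)t.\]
\end{thm}

The proof in~\cite{NSS} uses a random \emph{maximal} chain which is uniformly distributed on each level. This requirement leads to transition probabilities involving differences of products of partial level sizes. Bounding them, and then the probability that the chain contains a given pair, takes several inductions and case analyses. These rest on the normalised matching property and on estimates for ratios of level sizes, and elements of small rank have to be shifted away separately.

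All of this can be avoided by letting the chain stop early. We will obtain the following inequality, and deduce Theorem~\ref{main} from two consecutive terms of it.

\begin{thm}
\label{sumThm}
For every $n\geq1$ and every $S\subseteq\{0,1,2\}^n$,
\[\comp(S)\geq\sum_{m\geq1}\frac{\lceil (n+1)/2\rceil^m}{m!}\,\bigl(|S|-m\ell_n(n)\bigr)^+.\]
\end{thm}

\begin{cor}
\label{kCor}
Let $k\geq1$, $n\geq k^3$ and $t\geq0$. If $S\subseteq\{0,1,2\}^n$ and $|S|\geq\Sigma_k(n)+t$, then $\comp(S)\geq (n/2k)^k\,t$.
\end{cor}

For large $n$, the coefficient $(n/2k)^k$ exceeds the one in Theorem~\ref{main}. The first coefficient in Theorem~\ref{sumThm} cannot be improved: adding to $L_n$ a vector of $L_{n-1}$ with $\lfloor (n-1)/2\rfloor$ twos creates exactly $\lceil (n+1)/2\rceil$ comparable pairs.

Our argument also gives the other two supersaturation theorems of~\cite{NSS}, which are stated there for large $n$. Let $\mathcal{V}(q,n)$ be the lattice of subspaces of $\mathbb{F}_q^n$, and let $\qbinom{n}{i}$ count those of dimension $i$.

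\begin{thm}[{cf.~\cite[Theorems~1.2 and~3.1]{NSS}}]
\label{vecThm}
Let $1\leq k\leq n$, let $q$ be a prime power and put $c_0:=\lceil (n-k+1)/2\rceil$. Every $S\subseteq\mathcal{V}(q,n)$ satisfies
\[\comp(S)\geq\qbinom{\lceil (n+k)/2\rceil}{k}\left(|S|-\sum_{c=c_0}^{c_0+k-1}\qbinom{n}{c}\right).\]
The same holds for $S\subseteq\mathcal{P}(n)$ with ordinary binomial coefficients.
\end{thm}

The closest earlier argument is that of Pohoata and Zakharov~\cite{PZ}, who treat $\{0,\dots,r\}^n$. They weight the edges of the Hasse diagram, use the matching polytope to turn the weights into random matchings, discard some edges near the middle, and join the matchings into a chain partition. For $r=2$ they find $n^kt/(3^kk!)$ comparable pairs in any set of size at least $k(1+9/n)\ell_n(n)+t$. This does not contain Theorem~\ref{main}; for $k=1$, both the threshold and the coefficient fall short. Our edge weights on $\{0,1,2\}^n$ are theirs, and so is the count of $m!$ paths in an interval. We replace their matchings and partition by a single stopped chain, which loses nothing at the middle level. We also add the step that brings the threshold down from $k\ell_n(n)$ to $\Sigma_k(n)$. The degree inequality that makes the chain well defined was noticed before, by Balogh, Pet\v{r}\'{i}\v{c}kov\'{a} and Wagner~\cite{BPW} and by Park, Sarantis and Tetali~\cite{PST}.

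Using compressions, the authors of~\cite{BPW} also showed that sets as close to the middle as possible minimise $\comp$ in $\mathcal{V}(q,n)$, and in $\{0,1,2\}^n$ for sizes up to $(1-\varepsilon)\Sigma_3(n)$ and large $n$. Falgas-Ravry, R\"aty and Tomon~\cite{FRT} and Ashkenazi~\cite{Ash} extended the maximal chain approach to $\{0,\dots,r\}^n$ by constructing normalised flows with small weights. Ashkenazi obtains $\comp(S)\geq c_kn^k(|S|-kw)$ for some $c_k>0$, where $w$ is the size of a middle level. We know of no earlier proof of the full statement of Theorem~\ref{main} other than the original one.

Section~\ref{chainSec} contains the counting lemma. Section~\ref{vecSec} applies it to $\mathcal{P}(n)$ and $\mathcal{V}(q,n)$, and Section~\ref{multiSec} to $\{0,1,2\}^n$. The proof of Theorem~\ref{main} consists of Sections~\ref{chainSec} and~\ref{multiSec} alone, and uses no outside result.

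\section{Comparison Counting Via Stopped Chains}
\label{chainSec}

Averaging over a random chain goes back to Lubell~\cite{Lubell}, and averaging over chains is the basis of the supersaturation results in~\cite{DGS,DGKS,NSS}. Weightings of chains that cover all elements equally also appear in~\cite{DJK}, for another variant of Sperner's problem. The chain below can be defined whenever the degrees satisfy one local inequality.

\begin{defn}
Let $P$ be a finite poset partitioned into non-empty \emph{levels} $L_0,\dots,L_N$, so that $x<y$ implies that $x$ lies in a lower level than $y$. Two comparable elements in consecutive levels are \emph{neighbours}, and form an \emph{edge}. A \emph{path of length $m$} is a chain $x_0<\dots<x_m$ in which consecutive elements are neighbours.

Choose one level $M$ as the \emph{centre}. The \emph{parents} of $x\notin M$ are its neighbours in the adjacent level in the direction of $M$, and $\deg(x)$ is the number of parents of $x$.
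\end{defn}

\begin{lem}
\label{chainLem}
Let $P$ and $M$ be as above and let $d>0$. Suppose that, for every $x\notin M$,
\begin{enumerate}[(a)]
\item $\deg(x)\geq d$, and
\item each parent of $x$ has at most $\deg(x)$ neighbours in the level of $x$.
\end{enumerate}
For $m\geq1$, let $\kappa_m\geq1$ be such that any two elements are joined by at most $\kappa_m$ paths of length~$m$. Then every $S\subseteq P$ satisfies
\[\comp(S)\geq\sum_{m\geq1}\frac{d^m}{\kappa_m}\bigl(|S|-m|M|\bigr)^+.\]
\end{lem}

\begin{proof}
Give the edge from $x$ to each of its parents the weight $1/\deg(x)$, and let the weight of a path be the product of the weights of its edges. The edges going up from any element have total weight at most $1$, and so do the edges going down. Indeed, if these edges lead towards $M$, then their total weight is exactly $1$. If they lead away from $M$ and there are $v$ of them, then each has weight at most $1/v$ by~(b).

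Pick an element of $M$ uniformly at random and start two independent walks from it, one going up and one going down. At each step, a walk follows an edge in its direction with probability equal to the weight of that edge, and stops with the remaining probability. The visited elements form a path $\C$. We have
\begin{equation}\label{uniform}
\PP(x\in\C)=1/|M|\qquad\text{for every }x\in P.
\end{equation}
This is clear for $x\in M$. For other $x$ it follows by induction on the distance from $M$, because $\PP(x\in\C)$ is the sum of $\PP(y\in\C)/\deg(x)$ over the $\deg(x)$ parents $y$ of $x$.

Next, we claim that
\begin{equation}\label{pair}
\PP(x,y\in\C)\leq\frac{\kappa_m}{d^m|M|}\qquad\text{if $x<y$ are at least $m$ levels apart.}
\end{equation}
A given path lies in $\C$ exactly when its element nearest to $M$ is visited and the walks then follow its edges. By~\eqref{uniform}, the probability of this is its weight divided by $|M|$. So we must show that the paths from $x$ to $y$ have total weight at most $\kappa_m/d^m$. Cut each of them just before its last $m$ edges. The initial parts are paths of a fixed length going up from $x$, so the distinct ones have total weight at most $1$ by the first paragraph. Each can be completed in at most $\kappa_m$ ways, and each completion has weight at most $d^{-m}$ by~(a). This proves~\eqref{pair}.

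Finally, let $W$ be the sum of $1/\PP(x,y\in\C)$ over the pairs $x<y$ in $S\cap\C$. Each comparable pair of $S$ contributes at most $1$ to $\EE W$, so $\comp(S)\geq\EE W$. List $S\cap\C$ as $x_1<\dots<x_R$. For each $m$ there are $(R-m)^+$ pairs of the form $x_i<x_{i+m}$, and~\eqref{pair} applies to all of them. Hence
\[W\geq\sum_{m\geq1}\frac{d^m|M|}{\kappa_m}(R-m)^+.\]
Now take expectations, using $\EE(R-m)^+\geq(\EE R-m)^+$ and the identity $\EE R=|S|/|M|$ given by~\eqref{uniform}.
\end{proof}

\section{Supersaturation in \texorpdfstring{$\boldsymbol{\mathcal{P}(n)}$}{P(n)} and \texorpdfstring{$\boldsymbol{\mathcal{V}(q,n)}$}{V(q,n)}}
\label{vecSec}

Here we need only the first term of Lemma~\ref{chainLem}, for which $\kappa_1=1$. As in~\cite{NSS}, we split the levels into residue classes modulo $k$.

\begin{proof}[Proof of Theorem~\ref{vecThm}]
For $c_0\leq c\leq c_0+k-1$, let $P_c$ consist of the subspaces whose dimension is congruent to $c$ modulo $k$, with those of dimension $c$ as the centre. Let $x\in P_c$ have dimension $i\neq c$.
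\begin{itemize}
\item If $i<c$, then $i\leq c_0-1\leq(n-k)/2$. Here $x$ has $\qbinom{n-i}{k}$ parents, each with $\qbinom{i+k}{k}$ neighbours of dimension $i$.
\item If $i>c$, then $i\geq c_0+k\geq(n+k)/2$. Here $x$ has $\qbinom{i}{k}$ parents, each with $\qbinom{n-i+k}{k}$ neighbours of dimension $i$.
\end{itemize}
Since $\qbinom{j}{k}$ increases with $j$, conditions (a) and (b) hold with $d=\qbinom{\lceil (n+k)/2\rceil}{k}$. Thus $\comp(S\cap P_c)\geq d\bigl(|S\cap P_c|-\qbinom{n}{c}\bigr)$. The sets $P_c$ partition $\mathcal{V}(q,n)$, so summing over $c$ gives the result. For $\mathcal{P}(n)$, replace dimension by cardinality and use ordinary binomial coefficients.
\end{proof}

\section{Supersaturation in \texorpdfstring{$\boldsymbol{\{0,1,2\}^n}$}{\{0,1,2\}\textasciicircum n}}
\label{multiSec}

Take $L_n$ as the centre. Let $u(x)$ and $v(x)$ be the numbers of upper and lower neighbours of $x$. Thus $u(x)$ counts the coordinates different from $2$, and $v(x)$ counts those different from $0$.

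Let $x\in L_{n-s}$ with $s\geq1$, and let $y$ be a parent of $x$. The vector $x$ has $s$ more zeros than twos, so $u(x)-v(x)=s$. Also, $u(x)+v(x)\geq n$, and $v(y)$ is either $v(x)$ or $v(x)+1$. Therefore
\begin{equation}\label{degrees}
u(x)\geq\frac{n+1}{2}\qquad\text{and}\qquad u(x)-s\leq v(y)\leq u(x).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{sumThm}]
Below the centre $\deg(x)=u(x)$, so~\eqref{degrees} gives conditions (a) and (b) of Lemma~\ref{chainLem} with $d=\lceil (n+1)/2\rceil$. They hold above the centre by the symmetry $x\mapsto(2,\dots,2)-x$. A path of length $m$ with given ends is determined by the order in which its $m$ unit increments are made, so we may take $\kappa_m=m!$.
\end{proof}

It remains to move the threshold from $k\ell_n(n)$ to $\Sigma_k(n)$. The two differ by $O(\ell_n(n)/n)$, and the term $m=k-1$ of Theorem~\ref{sumThm} pays for the difference.

\begin{proof}[Proof of Corollary~\ref{kCor}]
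For $k=1$, use the first term of Theorem~\ref{sumThm}. So let $k\geq2$, and write $\ell:=\ell_n(n)$.

For $1\leq s\leq k/2$, give each edge $xy$ with $x\in L_{n-s}$ and $y\in L_{n-s+1}$ its weight $1/u(x)$. These weights sum to $\ell_{n-s}(n)$. By~\eqref{degrees}, each such edge has $v(y)/u(x)\geq1-2s/n$, so the $v(y)$ edges at any $y$ have total weight at least $1-2s/n$. Hence $\ell_{n-s}(n)\geq(1-2s/n)\,\ell_{n-s+1}(n)$, and iterating gives
\[\ell_{n+s}(n)=\ell_{n-s}(n)\geq\left(1-\frac{s(s+1)}{n}\right)\ell\geq\left(1-\frac{k^2}{2n}\right)\ell.\]
Each of the $k$ middle levels is within distance $k/2$ of $L_n$. Consequently
\[|S|\geq k\ell-\delta+t,\qquad\text{where }\delta:=\frac{k^3\ell}{2n}\leq\frac{\ell}{2}.\]

Put $D:=(n/2k)^k$. Since $k!\leq k^k$ and $(k-1)!\leq2k^{k-3}$, the coefficients of the terms $m=k$ and $m=k-1$ in Theorem~\ref{sumThm} are at least $D$ and $k^3D/n$, respectively. Keeping only these two terms, we get
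\[\comp(S)\geq D(t-\delta)+\frac{k^3D}{n}\cdot\frac{\ell}{2}=Dt.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Corollary~\ref{kCor}, it suffices to check that the coefficient in the theorem is at most $(n/2k)^k$ for large $n$. For $k=1$, it equals $\bigl(\binom{n}{2}+n\bigr)/n-1=(n-1)/2$. For fixed $j$, we have $\ell_j(n)=\binom{n}{j}+O(n^{j-1})$. So for $k\geq2$ the coefficient is
\[\frac{(1+o(1))\,n^k}{2k(2k+1)\cdots(3k-1)},\]
which is less than $(n/2k)^k$ once $n$ is large.
\end{proof}

\section{Open Problems}

Condition (b) of Lemma~\ref{chainLem} already fails in $\{0,1,2,3\}^n$. If $n=4j\geq8$, then a vector with $3j$ ones and $j$ threes lies in the middle level and has $n$ lower neighbours, each of which has at most $3j+1$ parents.

However, the proof of the lemma uses only three properties of the weights: they are at most $1/d$, they sum to $1$ over the parents of each element outside the centre, and they sum to at most $1$ in each outward direction. For fixed $r$, the weights of Pohoata and Zakharov~\cite{PZ} on $\{0,\dots,r\}^n$ have these properties with $d=\Omega(n)$, except possibly on a bounded number of levels around the middle. Is there a simple formula that works on all levels when $r\geq3$? It would give an equally short proof of Ashkenazi's bound~\cite{Ash} for each fixed $r$.

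\end{document}
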